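# Isomorphisms between automorphism groups of relatively free groups of infinite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all isomorphisms between automorphism groups of relatively free groups of infinite rank, in arbitrary varieties. As a consequence, Aut F is complete whenever F has infinite rank and the two-generator free group of its variety is non-abelian and residually torsion-free nilpotent. Without the torsion-freeness hypothesis, completeness fails already in class two. The proof begins by establishing the small index property for every free algebra of infinite rank.

## 1. Introduction

A group is *complete* if it is centreless and all its automorphisms are inner. All varieties in this paper are non-trivial.

### Previous results

Dyer and Formanek [DF] proved that Aut N is complete for N free nilpotent of class two and finite rank other than 1 and 3. Tolstykh [T2] proved the same in infinite rank. He also proved that Aut F is complete for the following groups F of infinite rank:

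- absolutely free groups [T1];
- free nilpotent groups of any class $c\ge2$ [T3];
- groups $\mathcal F/[R,R]$, where $\mathcal F$ is free, $R\le[\mathcal F,\mathcal F]$ is fully invariant, and $\mathcal F/R$ is residually torsion-free nilpotent [T4]. That paper also has a variant under hypotheses on $\mathcal F/R$ and its group ring.

For free abelian F of infinite rank he showed that all automorphisms of Aut F are inner. See [Ro] for a survey. Atabekyan [At] treats free Burnside groups of large odd exponent. These proofs all use the structure of the particular variety.

### New results

**Theorem A.** *Let $\mathfrak V$ be a variety of groups whose free group of rank two is non-abelian and residually torsion-free nilpotent, and let $F$ be $\mathfrak V$-free of infinite rank. Then $\operatorname{Aut}F$ is complete. Moreover, if $E$ is a free group of infinite rank in any variety, every isomorphism $\operatorname{Aut}E\to\operatorname{Aut}F$ is induced by an isomorphism $E\to F$.*

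This covers every non-abelian variety generated by torsion-free nilpotent groups. In particular it contains the three results listed above (the third by a theorem of Hartley, see [T4, §3]). By [Gr], it applies to all non-abelian free polynilpotent groups of infinite rank.

Theorem A follows from a result with no hypothesis on the varieties. A bijection $\Phi:E\to F$ of groups is a *weak isomorphism* (cf. [Go]) if there are group words $w,w'$ such that
$$\Phi(ab)=w(\Phi a,\Phi b),\qquad \Phi^{-1}(cd)=w'(\Phi^{-1}c,\Phi^{-1}d)$$
for all $a,b\in E$ and $c,d\in F$. Let $\operatorname{WAut}F$ be the group of weak automorphisms of $F$. Let $e$ be the exponent of $F$, with $e=0$ if it is infinite. Let $\operatorname{Pow}F$ be the group of power maps $f\mapsto f^k$ with $k\in(\mathbb Z/e)^\times$.

**Theorem B.** *Let $E$ and $F$ be free groups of infinite rank in arbitrary varieties. The isomorphisms $\operatorname{Aut}E\to\operatorname{Aut}F$ are exactly the maps $g\mapsto\Phi g\Phi^{-1}$, where $\Phi:E\to F$ is a weak isomorphism. Moreover,*
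$$\operatorname{Aut}(\operatorname{Aut}F)\cong \operatorname{WAut}F/\operatorname{Pow}F .$$

Weak isomorphisms cannot be replaced by isomorphisms here.

**Theorem C.** *Let $m\ge2$, and let $F$ be free of infinite rank in the variety defined by $[[x,y],z]=[x,y]^m=1$. Then*
$$\operatorname{Out}(\operatorname{Aut}F)\cong(\mathbb Z/2m)^\times/\{\pm1\}.$$
*The group $\operatorname{Aut}F$ is complete if and only if $m\in\{2,3\}$.*

The first step towards Theorem B works for algebras of any finitary signature. We write $G_{(U)}$ for a pointwise stabilizer. For a basis $X$ of $F$, we regard $\operatorname{Sym}(X)$ as a subgroup of $\operatorname{Aut}F$.

**Theorem D (small index property).** *Let $F$ be a free algebra in any variety, with a basis $X$ of infinite cardinality $\kappa$. Let $H\le G=\operatorname{Aut}F$ have index at most $\kappa$; if $\kappa=\aleph_0$, index less than $2^{\aleph_0}$ suffices. Then $G_{(U)}\le H$ for some $U\subseteq X$ with $|U|<\kappa$. In fact this holds for every $U\subseteq X$ with $|U|<\kappa$ and $\operatorname{Sym}(X)_{(U)}\le H$.*

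For groups, this was known in countable rank for absolutely free groups and certain other varieties [BE, BR], and in all infinite ranks for nilpotent varieties [T5]. Theorem D answers Tolstykh's question about free groups of uncountable rank [T5, T6]. It also answers the question of Bryant and Evans about varieties generated by a finite simple group, recorded as open in [MR, §7].

## 2. The small index property

In this section $F$ is a free algebra of infinite rank $\kappa$ and $G=\operatorname{Aut}F$. *Small* means of cardinality less than $\kappa$. A *moiety* of a set of size $\kappa$ is a subset of size $\kappa$ with complement of size $\kappa$. We use two facts from [DNT] about a set $X$ of size $\kappa$.

**(S1)** If $U,V\subseteq X$ are small, then $\operatorname{Sym}(X)_{(U)}$ and $\operatorname{Sym}(X)_{(V)}$ generate $\operatorname{Sym}(X)_{(U\cap V)}$.

**(S2)** A subgroup of $\operatorname{Sym}(X)$ of index at most $\kappa$ contains $\operatorname{Sym}(X)_{(U)}$ for some small $U$. If $\kappa=\aleph_0$, index less than $2^{\aleph_0}$ suffices. (These are Theorems $2^\flat$ and 1 of [DNT].)

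A *partial basis* is a subset of a basis. The following observation is in the spirit of [BR, Lemma 2.1].

**(O)** Let $B$ be a basis and $B_0\subseteq B_1\subseteq B$, with $|B_1\setminus B_0|=\kappa$. If $Q\subseteq\langle B_0\rangle$ is part of a basis of $F$, then it is part of a basis of $\langle B_1\rangle$, with a complement of the same size.

Indeed, there is an isomorphism $F\to\langle B_1\rangle$ fixing $B_0$ pointwise. Taking $B_1=B\setminus\{b\}$ gives a special case.

**(O′)** If $Q\subseteq\langle B_0\rangle$ is a partial basis, $B_0\subseteq B$ is finite and $b\in B\setminus B_0$, then $Q\sqcup\{b\}$ is a partial basis.

For subalgebras $P\le Q$, call $T$ a *basis of $Q$ over $P$* if $Q$ is the coproduct of $P$ and the free algebra on $T$. Adding $T$ to any basis of $P$ then gives a basis of $Q$.

Call two bases $B,C$ of $F$ *compatible* if they have partitions $B=\bigsqcup_{\alpha<\kappa}B_\alpha$ and $C=\bigsqcup_{\alpha<\kappa}C_\alpha$ into countably infinite sets such that $\langle B_{<\alpha}\rangle=\langle C_{<\alpha}\rangle$ for all $\alpha$. Here $B_{<\alpha}=\bigcup_{\beta<\alpha}B_\beta$.

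**Lemma 2.1.** *Any two bases $B,C$ are joined by a finite sequence of bases in which consecutive terms are compatible.*

*Proof.* Suppose first that $\kappa$ is uncountable. Enumerate $B$ and $C$ in order type $\kappa$, and suppose $B_{<\alpha}$ and $C_{<\alpha}$ have been chosen. By closing off countably many times, choose countable sets $B^*\subseteq B$ and $C^*\subseteq C$ with $\langle B^*\rangle=\langle C^*\rangle$, each containing the $\alpha$-th element of its basis and infinitely many unused elements. Put $B_\alpha=B^*\setminus B_{<\alpha}$ and $C_\alpha=C^*\setminus C_{<\alpha}$. Thus $B$ and $C$ are themselves compatible.

Now let $\kappa=\aleph_0$. We build an increasing sequence of finite partial bases. At stage $n$, use (O′) to add a new element of $B$ and then a new element of $C$. Then add finitely many elements so that the subalgebra generated contains the $n$-th element of $B$. The union is a basis $D$ that meets both $B$ and $C$ in infinite sets. By symmetry, it suffices to join $B$ to $D$.

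Write $B\cap D$ as the union of a chain $K_1\subset K_2\subset\cdots$ of infinite sets with infinite differences. Let $B^n$ consist of $K_n$ and the first $n$ elements of $B$, and define $D^n$ likewise. For each $n$ we have $B^n\subseteq\langle D^m\rangle$ for all large $m$. By (O), $\langle D^{m+1}\rangle$ then has an infinite basis over $\langle B^n\rangle$. The same holds with $B$ and $D$ interchanged. We obtain a chain
$$\langle\varnothing\rangle<\langle B^{n_1}\rangle<\langle D^{n_2}\rangle<\langle B^{n_3}\rangle<\cdots\qquad(n_1<n_2<\cdots)$$
with union $F$, in which each term has an infinite basis over the preceding one. The union of these relative bases is a basis compatible with both $B$ and $D$. ∎

**Proposition 2.2.** *Let $H\le G$. Suppose that every basis $B$ has a small subset $W$ with $\operatorname{Sym}(B)_{(W)}\le H$. If $\operatorname{Sym}(X)\le H$ for one basis $X$, then $H=G$.*

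*Proof.* It suffices to show that every basis is of the form $hX$ with $h\in H$. By Lemma 2.1, it is enough to show that if $\operatorname{Sym}(B)\le H$ and $C$ is compatible with $B$, then $C=gB$ for some $g\in H$.

The union of the $B_\alpha$ for even $\alpha$ and the $C_\alpha$ for odd $\alpha$ is a basis compatible with both $B$ and $C$. Passing through it, we may assume that $I=\{\alpha:B_\alpha=C_\alpha\}$ has size $\kappa$. Choose $g\in G$ that maps each $B_\alpha$ onto $C_\alpha$ and fixes $B_\alpha$ pointwise for $\alpha\in I$. We show that $g\in H$.

*Arranging the blocks in levels.* Partition $I$ into sets $I_\alpha$ $(\alpha<\kappa)$ of size $\kappa$. Put $\ell(\beta)=\min(\alpha,\beta)$ for $\beta\in I_\alpha$, and $\ell(\beta)=\beta$ for $\beta\notin I$. Every fibre of $\ell:\kappa\to\kappa$ has size $\kappa$. Set
$$P_\alpha=\langle B_\beta:\ell(\beta)<\alpha\rangle .$$
This subalgebra is generated by $B_{<\alpha}$ and some elements fixed by $g$, so $gP_\alpha=P_\alpha$. If $\ell(\beta)=\alpha$, then $\beta=\alpha$ or $\beta\in I$. In both cases $g$ maps $\langle P_\alpha,B_\beta\rangle$ onto itself.

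Let $\Gamma=\Gamma_0*\langle s\rangle$ be an absolutely free group, where $\Gamma_0$ has rank $\kappa$ and $s$ is one further free generator. Relabel the blocks $B_\beta$ with $\ell(\beta)=\alpha$ as $T_{\alpha,\gamma}$ $(\gamma\in\Gamma)$. Let $\Gamma$ act on $B$ so that $\gamma T_{\alpha,\delta}=T_{\alpha,\gamma\delta}$. Thus $\Gamma\le\operatorname{Sym}(B)\le H$. Put $Q_{\alpha,\gamma}=\langle P_\alpha,T_{\alpha,\gamma}\rangle$.

*Twisting the action by $g$.* Define a homomorphism $\theta:\Gamma\to G$ by $\theta|_{\Gamma_0}=\mathrm{id}$ and $\theta(s)=gs$. Since $g$ preserves all $P_\alpha$ and all $Q_{\alpha,\delta}$, the automorphism $\theta(\gamma)$ preserves $P_\alpha$ and maps $Q_{\alpha,1}$ onto $Q_{\alpha,\gamma}$. Hence $\theta(\gamma)T_{\alpha,1}$ is a basis of $Q_{\alpha,\gamma}$ over $P_\alpha$.

The algebra $P_{\alpha+1}$ is the coproduct of the $Q_{\alpha,\gamma}$ amalgamated over $P_\alpha$. So the sets $\theta(\gamma)T_{\alpha,1}$ $(\gamma\in\Gamma)$ are disjoint, and together they form a basis of $P_{\alpha+1}$ over $P_\alpha$. By transfinite induction,
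$$D=\bigsqcup_{\alpha<\kappa,\ \gamma\in\Gamma}\theta(\gamma)T_{\alpha,1}$$
is a basis of $F$. The group $\Gamma$ acts freely on $D$ through $\theta$.

Choose a small $W\subseteq D$ with $\operatorname{Sym}(D)_{(W)}\le H$. As $\Gamma_0$ has size $\kappa$ and acts freely, some $\gamma\in\Gamma_0$ satisfies $\gamma W\cap W=\varnothing$. Since $\gamma\in H$, we also have $\operatorname{Sym}(D)_{(\gamma W)}\le H$. By (S1), $\operatorname{Sym}(D)\le H$. In particular $gs=\theta(s)\in H$, and therefore $g\in H$. ∎

*Proof of Theorem D.* By (S2) there is a small $U\subseteq X$ with $\operatorname{Sym}(X)_{(U)}\le H$. Take any such $U$ and add its elements to the signature as constants. Then $F$ is free on $X\setminus U$ in the expanded variety, with automorphism group $G_{(U)}$. By (S2), the subgroup $H\cap G_{(U)}$ satisfies the hypotheses of Proposition 2.2 for this free algebra. Hence it equals $G_{(U)}$. ∎

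## 3. Finite supports

In Sections 3–6 we prove Theorem B. Let $F$ and $E$ be relatively free groups with infinite bases $X$ and $Y$. We use the given isomorphism to identify their automorphism groups, so that **one group $G$ acts on both $F$ and $E$, as the full automorphism group of each**. Every statement below has a counterpart with $E$ and $F$ interchanged.

Elements of $X$ and $Y$ are called *letters*. An element is *primitive* if it belongs to a basis. An equality between words in the letters of $X$ is a law of $F$. Coproducts of subgroups of $F$ are taken in the variety of $F$.

The abelianization $A=F/[F,F]$ is a free $\mathbb Z/e$-module on $X$. The centre $Z$ of $F$ is fully invariant, because $z$ is central if and only if it commutes with a letter not occurring in it. Hence $F/Z$ is trivial or relatively free on the image of $X$. The same applies to the second centre $Z_2$. We also use the following fact, valid for any basis.

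**(F)** If $U\subseteq X$ is small and $f\in F$ is fixed by $\operatorname{Sym}(X)_{(U)}$, then $f\in\langle U\rangle$.

To see this, write $f=w(u,x)$, with $u$ a tuple from $U$ and $x$ a tuple from $X\setminus U$. Then $f=w(u,x')$ for a tuple $x'$ of new letters. Sending $x'$ to $1$ gives $f=w(u,1)$.

**Proposition 3.1.** *We have $|X|=|Y|$. Every element of $E$ is fixed by $G_{(W)}$ for some finite $W\subseteq X$, and every element of $F$ is fixed by $G_{(V)}$ for some finite $V\subseteq Y$.*

*Proof.* Put $\kappa=|X|$, and suppose $|E|=|Y|<\kappa$. By (S2), a letter $y\in Y$ is fixed by $\operatorname{Sym}(X)_{(U)}$ for some small $U$. Choose $s_i\in\operatorname{Sym}(X)$ $(i<\kappa)$ with the sets $s_iU$ pairwise disjoint. Then $s_iy=s_jy$ for some $i\ne j$. This primitive element is fixed by $\operatorname{Sym}(X)$ by (S1), and hence by $G$ by Theorem D. That is absurd. By symmetry, $|Y|=\kappa$.

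Let $\lambda$ be the least size of a set $W\subseteq X$ such that $G_{(W)}$ fixes some primitive element $a$ of $E$. Fix such $W$ and $a$, and define $\lambda'$ symmetrically. By Theorem D, $\lambda,\lambda'<\kappa$. The orbit $Ga$ generates $E$. So each element of $E$ is fixed by the pointwise stabilizer of a subset of $X$ that is finite if $\lambda$ is finite, and has size at most $\lambda$ otherwise. It remains to show that $\lambda$ and $\lambda'$ are finite. If not, we may assume that $\lambda$ is infinite and $\lambda\ge\lambda'$.

Choose $W\subseteq W_1\subseteq X$ with $|W_1\setminus W|=\lambda$. There is $V\subseteq Y$ with $|V|\le\lambda$ and $G_{(V)}\le G_{(W_1)}$. The $\operatorname{Sym}(W_1)$-orbit of $a$ is fixed pointwise by $G_{(W_1)}$. By (F) it lies in $\langle V\rangle$, so it has size at most $\lambda$. By (S2) for the set $W_1$, the element $a$ is fixed by $\operatorname{Sym}(W_1\setminus W_0)$ for some $W_0\subseteq W_1$ with $|W_0|<\lambda$.

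Choose $s\in\operatorname{Sym}(W_1\setminus W_0)$ with $sW\cap W\subseteq W_0$. Then $a$ is fixed by $\operatorname{Sym}(X)_{(W)}$ and $\operatorname{Sym}(X)_{(sW)}$, and so by $\operatorname{Sym}(X)_{(W_0)}$. By Theorem D it is fixed by $G_{(W_0)}$. This contradicts the minimality of $\lambda$. ∎

Call a subgroup of $G$ *open* if it contains the pointwise stabilizer of a finite subset of $F$, or equivalently of $E$.

By (S1), each $f\in F$ has a least finite set $\operatorname{supp}f\subseteq Y$ whose pointwise stabilizer in $\operatorname{Sym}(Y)$ fixes $f$. By Theorem D, $G_{(\operatorname{supp}f)}$ fixes $f$. We have $\operatorname{supp}(sf)=s\operatorname{supp}f$ for $s\in\operatorname{Sym}(Y)$. Hence, if $T\subseteq Y$ is infinite and $\operatorname{Sym}(T)$ fixes $f$, then $T\cap\operatorname{supp}f=\varnothing$. For $V\subseteq Y$ define the subgroup
$$F_V=\{f\in F:\operatorname{supp}f\subseteq V\}.$$
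Note that $F_\varnothing=1$ by (F).

An injection $j:Y\to Y$ defines an endomorphism of $E$. It also defines an endomorphism of $F$: put $jf=sf$, where $s\in\operatorname{Sym}(Y)$ agrees with $j$ on $\operatorname{supp}f$. The image is $jF=F_{jY}$. On each finite subset of $E\sqcup F$, the map $j$ agrees with an element of $G$. Likewise, injections $X\to X$ act on both groups.

## 4. Transferring free decompositions

Let $\Pi$ be the normal subgroup of $G$ consisting of the elements with open centralizer. It contains both $\operatorname{Inn}F$ and $\operatorname{Inn}E$. Write $\tau_f$ for the inner automorphism $t\mapsto ftf^{-1}$ of $F$. The next lemma is due to Tolstykh [T4, Proposition 1.2]; we include the short proof in our setting.

**Lemma 4.1.** *For $\pi\in\Pi$ there are a word $w$ and a finite tuple $u$ of distinct letters of $X$ such that $\pi(f)=w(f,u)$ for all $f\in F$. The identities $w(ts,u)=w(t,u)w(s,u)$ and $w(1,u)=1$ are laws of $F$ in the variables $t,s,u$.*

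*Proof.* Choose $u$ so that $G_{(u)}$ centralizes $\pi$. For a letter $t$ outside $u$, (F) gives $\pi(t)=w(t,u)$. Applying $G_{(u)}$, we get the same formula for every such letter. We also get $\pi(tf)=w(tf,u)$ whenever $t$ does not occur in $f$. Taking $f$ to be a further letter gives the first law, and the second follows from it. Finally, $\pi(f)=\pi(t)^{-1}\pi(tf)=w(f,u)$. ∎

For $\varepsilon\in\operatorname{End}F$ and $\pi=w(\,\cdot\,,u)\in\Pi$, put
$$\varepsilon_*\pi=w(\,\cdot\,,\varepsilon u).$$
This is independent of the representation of $\pi$, even if we allow $u$ to be any tuple of elements. Indeed, evaluate two representations at a new letter, and apply an endomorphism that is arbitrary on this letter and equals $\varepsilon$ on the others.

By Lemma 4.1, $\varepsilon_*\pi$ is an endomorphism of $F$. The operation $\varepsilon_*$ preserves composition and the identity, so $\varepsilon_*\pi$ is invertible. It commutes with $G_{(\varepsilon u)}$, so it lies in $\Pi$. Thus $\varepsilon_*$ is an endomorphism of $\Pi$, and
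$$(\varepsilon\delta)_*=\varepsilon_*\delta_*,\qquad \varepsilon_*\tau_f=\tau_{\varepsilon f},\qquad g_*\pi=g\pi g^{-1}\quad(g\in G).$$

In the same way, $\operatorname{End}E$ acts on $\Pi$. If $j$ is an injection $Y\to Y$ or $X\to X$, the two meanings of $j_*\pi$ agree. Both equal $g\pi g^{-1}$ for any $g\in G$ that agrees with $j$ on a large enough finite subset of $E\sqcup F$.

An element $c\in G$ centralizes $\operatorname{Inn}F$ if and only if it acts trivially on $F/Z$. In that case $cu=uz$ for a tuple $z$ of central elements, and $w(f,uz)=w(f,u)w(1,z)=w(f,u)$. So $c$ centralizes $\Pi$. By symmetry,
$$C_G(\operatorname{Inn}E)=C_G(\Pi)=C_G(\operatorname{Inn}F).\tag{1}$$

The group $\Pi$ only gives information modulo central elements. The next lemma recovers the rest.

**Lemma 4.2.** *Let $v=(v_1,\dots,v_n)$ be a tuple in a relatively free group $F$ of infinite rank. Suppose that its image in $A$ is part of a basis. If $F$ is non-abelian, suppose the same of its image in $F/Z$. Then $v$ is part of a basis of $F$.*

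*Proof.* Choose distinct letters $r_1,\dots,r_n$ not occurring in $v$, and let $N$ be their normal closure. By (O), there is an automorphism $\bar\theta$ of $F/Z$ that sends $v_iZ$ to $v_ir_iZ$, fixes each $r_iZ$, and is trivial modulo $NZ/Z$. (If $F$ is abelian there is nothing to choose.) Lift $\bar\theta$ to an endomorphism $\theta_0$ of $F$ that fixes the $r_i$ and is trivial modulo $N$. Then $\theta_0(v_i)=v_ir_iz_i$ with $z_i\in Z\cap N$.

Choose homomorphisms $\chi_i:F\to\mathbb Z/e$ with $\chi_i(v_l)=\delta_{il}$ and $\chi_i(N)=0$, and put
$$\theta(f)=\theta_0(f)\prod_i z_i^{-\chi_i(f)}.$$
This endomorphism lifts $\bar\theta$ and sends $v_i$ to $v_ir_i$. It fixes the $r_i$ and is trivial modulo $N$, so $(\theta-1)^2=0$ on $A$. Thus $\theta$ induces automorphisms of both $F/Z$ and $A$.

Since $\theta(F)Z=F$, the image $\theta(F)$ contains $[F,F]$. Hence $\theta$ is onto. Its kernel $K$ lies in $Z\cap[F,F]$. As $F$ is relatively free, $\theta$ has a section, so $F=K\times L$ for some subgroup $L$. Then $K\le[F,F]\le L$, so $K=1$. Thus $\theta$ is an automorphism. The tuple $(v_ir_i)$ is part of a basis, and therefore so is $v$. ∎

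**Proposition 4.3.** *If $Y=Y_1\sqcup Y_2$ is a partition into moieties, then $F$ is the coproduct of $F_{Y_1}$ and $F_{Y_2}$.*

*Proof.* Choose a partition $X=X_1\sqcup X_2$ into moieties, and bijections $i_k:X\to X_k$ and $j_k:Y\to Y_k$ for $k=1,2$. Define $\mu\in\operatorname{End}F$ and $\nu\in\operatorname{End}E$ by
$$\mu i_k=j_k\ \text{ on }F,\qquad \nu j_k=i_k\ \text{ on }E\qquad(k=1,2).$$
Since $\mu\langle X_k\rangle=F_{Y_k}$, it suffices to show that $\mu$ is an automorphism.

On $\Pi$ we have $\nu_*\mu_*i_{k*}=i_{k*}$ and $\mu_*\nu_*j_{k*}=j_{k*}$. Applying these to conjugations by letters gives
$$\nu_*\mu_*\text{ fixes }\operatorname{Inn}F\text{ pointwise},\qquad \mu_*\nu_*\text{ fixes }\operatorname{Inn}E\text{ pointwise}.\tag{2}$$

*Step 1. If $u$ is a finite tuple of distinct letters of $X$, the image of $\mu u$ in $A$ is part of a basis.*

It suffices to show that $\mu$ is injective on $A/pA$ for each prime $p$ dividing $e$ (each prime, if $e=0$). Each $j_k$ is injective on $A/pA$, since on finite sets it agrees with automorphisms. A vector in both images is represented by an element of $F_{Y_1}$ and also by an element of $F_{Y_2}$. By (S1) it is fixed by $\operatorname{Sym}(Y)$, and so by $G$, by Theorem D. But $\operatorname{Sym}(X)$ fixes no non-zero vector of $A/pA$. So the two images meet trivially, as required.

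*Step 2. The map $\mu$ induces an automorphism of $F/Z_2$.*

By (2), $\mu f\in Z$ implies $f\in Z$. Applying this to the commutators $[f,f']$, we see that $\mu f\in Z_2$ implies $f\in Z_2$. This proves injectivity.

Since $\mu_*\nu_*$ fixes the normal subgroup $\operatorname{Inn}E$ pointwise, $\pi^{-1}\cdot\mu_*\nu_*(\pi)$ centralizes $\operatorname{Inn}E$ for every $\pi\in\Pi$. By (1), it acts trivially on $F/Z$. Given $f\in F$, write $\nu_*\tau_f=w(\,\cdot\,,u)$ as in Lemma 4.1. Then
$$ftf^{-1}\equiv w(t,\mu u)\pmod Z\qquad(t\in F).\tag{3}$$
Take $t$ to be a new letter and use the full invariance of $Z$. For every $\varepsilon\in\operatorname{End}F$ we obtain
$$\varepsilon(f)\,t\,\varepsilon(f)^{-1}\equiv w(t,\varepsilon\mu u)\pmod Z\qquad(t\in F).$$
The trivial endomorphism gives $w(t,1)\equiv t\pmod Z$. Consequently,
$$\varepsilon(\mu u)=1\ \Longrightarrow\ \varepsilon(f)\in Z_2.\tag{4}$$

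Put $M=\mu(F)Z$. A formula (3) holds for every $f$, so $M$ is normal. Modulo $M$, formula (3) reads $ftf^{-1}\equiv w(t,1)\equiv t$. Hence $M\ge[F,F]$.

By Step 1, we can extend the image of $\mu u$ to a basis of $A$ by the images of some elements $b_l\in F$. Let $\chi_l:F\to\mathbb Z/e$ be the coordinate function of $b_l$. Applying (4) to the endomorphism $h\mapsto b_l^{\chi_l(h)}$ gives $b_l^{\chi_l(f)}\in Z_2$. Since $f\equiv\prod_l b_l^{\chi_l(f)}\pmod M$, we get $f\in\mu(F)Z_2$. This proves surjectivity.

*Step 3. The map $\mu$ is an automorphism.*

Using Steps 1 and 2, apply Lemma 4.2 first to $F/Z$ (if it is non-trivial) and then to $F$. It follows that $\mu$ maps each finite subset of $X$ bijectively onto a partial basis. In particular, $\mu$ is injective.

Let $f\in F$. Choose a finite $V\subseteq Y$ with $\operatorname{supp}f\subseteq j_1V\cup j_2V$, and a finite $W\subseteq X$ with $G_{(W)}\le G_{(V)}$. As $j_k$ agrees on $W\cup V$ with an element of $G$, we have $G_{(j_kW)}\le G_{(j_kV)}$. So $f$ is fixed by the pointwise stabilizer of the partial basis
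$$j_1W\cup j_2W=\mu(i_1W\cup i_2W).$$
By (F), $f\in\mu(F)$. ∎

## 5. Recovering primitive elements

For $y\in Y$ put $R_y=F_{\{y\}}$.

**Lemma 5.1.** *The group $F$ is the coproduct of the subgroups $R_y$ $(y\in Y)$.*

*Proof.* For a moiety $T\subseteq Y$, Proposition 4.3 gives a retraction $\rho_T:F\to F_T$ that kills $F_{Y\setminus T}$. It commutes with $\operatorname{Sym}(T)$. So $\rho_Tf$ is fixed by $\operatorname{Sym}(T\setminus\operatorname{supp}f)$, and hence $\operatorname{supp}\rho_Tf\subseteq T\cap\operatorname{supp}f$.

A finite set $V\subseteq Y$ is the intersection of two moieties $T,T'$. Then $\rho_V=\rho_T\rho_{T'}$ is a retraction onto $F_V$, and $\operatorname{supp}\rho_Vf\subseteq V\cap\operatorname{supp}f$.

Suppose $V=V_1\sqcup V_2$, and choose complementary moieties $Y_k\supseteq V_k$. Then
$$F_V=\rho_V\langle F_{Y_1},F_{Y_2}\rangle=\langle F_{V_1},F_{V_2}\rangle .$$
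Each $F_{V_k}$ is a retract of $F_{Y_k}$, so $F_V$ is the coproduct of $F_{V_1}$ and $F_{V_2}$. By induction, $F_V$ is the coproduct of the $R_y$ with $y\in V$. Finally, $F$ is the directed union of these subgroups $F_V$. ∎

**Lemma 5.2.** *Each $R_y$ is isomorphic to $\mathbb Z/e$.*

*Proof.* Put $R=R_y$. Extend each $\alpha\in\operatorname{Aut}R$ to $\hat\alpha\in G$ by the identity on the other factors. Then $\hat\alpha$ commutes with $\operatorname{Sym}(Y)_{(y)}$, so $\hat\alpha y\in\langle y\rangle$ by (F). Thus $\operatorname{Aut}R$ acts on the cyclic group $\langle y\rangle\le E$. The action is faithful, because $G_{(y)}$ fixes $R$ pointwise. Hence $\operatorname{Aut}R$ is abelian. In particular $\operatorname{Inn}R$ is abelian, so $R$ is nilpotent.

Since $G_{(y)}$ is open, (F) shows that $R$ lies in a finitely generated subgroup of $F$. Being a retract of $F$, the group $R$ is therefore finitely generated, and it is projective in the variety. So every automorphism of $R^{\rm ab}$ lifts to an endomorphism of $R$. The lift is onto because $R$ is nilpotent, and injective because finitely generated nilpotent groups are Hopfian. Hence $\operatorname{Aut}(R^{\rm ab})$ is abelian.

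Now $R^{\rm ab}$ is a finitely generated projective $\mathbb Z/e$-module. If it were not cyclic, it would have a direct summand $C\oplus C$ with $C\neq0$ cyclic, and its automorphism group would be non-abelian. So $R^{\rm ab}$ is cyclic, and hence so is the nilpotent group $R$. Since $A$ is a direct sum of copies of $R$, we get $R\cong\mathbb Z/e$. ∎

**Proposition 5.3.** *There is a $G$-equivariant bijection $\varphi$ from the primitive elements of $E$ to those of $F$ that maps $Y$ onto a basis.*

*Proof.* Fix $y_0\in Y$ and a generator $d$ of $R_{y_0}$. As $G_{(y_0)}$ fixes $d$, the rule $\varphi(gy_0)=gd$ defines an equivariant map. Each $\varphi(y)$ with $y\in Y$ generates $R_y$. By Lemmas 5.1 and 5.2, $\varphi(Y)$ is a basis. So the image of $\varphi$ is the set of primitive elements of $F$.

By symmetry, there is an equivariant map $\psi$ in the other direction. By (F), $\psi\varphi(y_0)=y_0^k$ for some $k$. This element is primitive, so $k$ is a unit modulo the exponent of $E$. By equivariance, $\psi\varphi$ is the injective map $a\mapsto a^k$. Hence $\varphi$ is injective. ∎

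## 6. Proof of Theorem B

### Extending φ to a weak isomorphism

We may now take $X=\varphi(Y)$. Let $y_1,y_2,\dots$ denote distinct letters of $Y$, and put $x_i=\varphi(y_i)$. By (F), $\varphi(y_1y_2)=w(x_1,x_2)$ for a word $w$, and $\varphi(y_1^{-1})=x_1^k$ for an integer $k$. For $c,d\in F$ write $c\circ d=w(c,d)$ and $c^-=c^k$. By equivariance,
$$\varphi(ab)=\varphi(a)\circ\varphi(b),\qquad\varphi(a^{-1})=\varphi(a)^-\tag{5}$$
whenever $(a,b)$ is part of a basis of $E$.

Apply (5) to the equalities $(y_1y_2)y_3=y_1(y_2y_3)$ and $(y_1y_2)y_2^{-1}=y_1=y_2^{-1}(y_2y_1)$. We find that $F$ satisfies the laws
$$(c\circ d)\circ f=c\circ(d\circ f),\qquad (c\circ d)\circ d^-=c=d^-\circ(d\circ c).$$
Since $1\circ1=1^-=1$, putting $d=1$ shows that $1$ is an identity element for $\circ$. Putting $c=1$ then shows that $(F,\circ)$ is a group with inversion $d\mapsto d^-$.

For a word $v$, let $v^\circ$ denote its evaluation in $(F,\circ)$. If $y$ is a letter different from $y_1,\dots,y_n$, then
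$$\varphi\bigl(y\,v(y_1,\dots,y_n)\bigr)=\varphi(y)\circ v^\circ(x_1,\dots,x_n).$$
This follows from (5) by induction on the length of $v$, since each pair $(yv,y_i^{\pm1})$ is part of a basis. As $\varphi$ is injective, the rule $v(y_1,\dots,y_n)\mapsto v^\circ(x_1,\dots,x_n)$ is a well-defined injective homomorphism $\Phi:E\to(F,\circ)$. It satisfies
$$\varphi(ya)=\varphi(y)\circ\Phi(a)\qquad\text{if the letter }y\text{ does not occur in }a.\tag{6}$$

We check that $\Phi$ is equivariant. Let $g\in G$ and $a\in\langle V\rangle$, with $V\subseteq Y$ finite. Choose a letter $y$ that occurs in neither $V$ nor $gV$. By (O′), some $g_1\in G$ agrees with $g$ on $V$ and fixes $y$. Then $g_1$ agrees with $g$ on $\varphi(V)$, and hence on $\Phi(a)$. Applying $g_1$ to (6) gives $\varphi(y\cdot ga)=\varphi(y)\circ g\Phi(a)$. Comparing with (6) for $ga$, we get $\Phi(ga)=g\Phi(a)$. In particular, $\Phi$ extends $\varphi$.

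By (F), $\varphi^{-1}(x_1x_2)=w'(y_1,y_2)$ and $\varphi^{-1}(x_1^{-1})=w''(y_1)$ for some words $w',w''$. Applying $\Phi$ gives the laws $cd=w'^{\,\circ}(c,d)$ and $c^{-1}=w''^{\,\circ}(c)$ of $F$. So $\Phi(E)$ is a subgroup of $F$ for the original multiplication. It contains $X$, so $\Phi$ is onto. The words $w,w'$ show that $\Phi$ is a weak isomorphism. Its equivariance says exactly that it induces the given isomorphism $\operatorname{Aut}E\to\operatorname{Aut}F$.

### The converse and the kernel

Let $\Phi:E\to F$ be any weak isomorphism, with words $w,w'$. Since $w(1,1)=1$, the identity element for the group operation $w$ on $F$ is $1$. Hence $w(c,d)=w(c,1)w(1,d)=cd$ for commuting $c,d$, and so $\Phi(a^n)=\Phi(a)^n$ for all $n\in\mathbb Z$.

It follows that $\Phi$ and $\Phi^{-1}$ carry word operations to word operations. Therefore weak isomorphisms are closed under composition, and conjugation by $\Phi$ maps $\operatorname{Aut}E$ onto $\operatorname{Aut}F$.

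For $E=F$ we now have a surjective homomorphism $\operatorname{WAut}F\to\operatorname{Aut}(\operatorname{Aut}F)$. The maps in $\operatorname{Pow}F$ are weak automorphisms, since $(ab)^k=((a^k)^l(b^k)^l)^k$ when $kl\equiv1\pmod e$. They clearly lie in the kernel.

Conversely, let $\Phi$ lie in the kernel. By (F), applied to $\Phi$ and $\Phi^{-1}$, it acts on primitive elements as $a\mapsto a^k$ for a unit $k$. After composing with a power map, we may assume that $\Phi$ fixes all primitive elements. Then $w(x_1,x_2)=\Phi(x_1x_2)=x_1x_2$. So $\Phi$ is an automorphism fixing $X$, and $\Phi=1$. ∎

In particular, the centre of $\operatorname{Aut}F$ lies in $\operatorname{Pow}F$. If $e=0$, the only non-trivial element of $\operatorname{Pow}F$ is inversion. This gives the following.

**Corollary 6.1.** *If $F$ is non-abelian and $e=0$, then $\operatorname{Aut}F$ is centreless.*

## 7. Proof of Theorem A

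Here $e=0$, so $\operatorname{Aut}F$ is centreless. Let $\Phi:E\to F$ be a weak isomorphism with word $w$, and write $c\circ d=w(c,d)$. Let $x,y,z$ be distinct letters of $X$. We show that
$$w(x,y)=xy\quad\text{or}\quad w(x,y)=yx .$$
Then $\Phi$, or its composite with inversion, is an isomorphism, and Theorem A follows from Theorem B.

For the varieties of all nilpotent groups of a given class, the corresponding computation of verbal operations is due to Tsurkov [Ts]. We use a cocycle argument in the style of Lazard [La].

Let $D_n$ consist of the elements of $F$ having a positive power in the lower central term $\gamma_n(F)$. We use the following standard facts.

- The $D_n$ form a fully invariant central series with torsion-free factors.
- The space $L=\bigoplus_n L_n$, where $L_n=(D_n/D_{n+1})\otimes\mathbb Q$, is a graded Lie algebra generated by $X$.
- Endomorphisms of $F$ induce endomorphisms of $L$. Hence identities in $L$ are preserved by integral linear substitutions of letters, and they split into multihomogeneous components.

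Since $\langle x,y\rangle$ is a retract of $F$, the hypothesis gives $\langle x,y\rangle\cap\bigcap_nD_n=1$. Also $[x,y]\ne0$ in $L_2$. Otherwise $L_n=0$ for all $n\ge2$, and $\langle x,y\rangle$ would be abelian.

**Degree two.** Use the convention $[x,y]=x^{-1}y^{-1}xy$. By the last remark, $N=\langle x,y\rangle/\gamma_3\langle x,y\rangle$ is the integral Heisenberg group. In $N$ we have $w(x,y)=xy[x,y]^k$ for some $k\in\mathbb Z$. The group $(N,\circ)$ is generated by $x$ and $y$, because the original operations are given by $\circ$-words.

For $h=x^ay^b[x,y]^c\in N$, put $\delta(h)=c-kab$. If $h'=x^{a'}y^{b'}[x,y]^{c'}$, direct multiplication gives
$$\delta(h\circ h')=\delta(h)+\delta(h')-(2k+1)a'b .$$
So $\delta$ induces a homomorphism $(N,\circ)\to\mathbb Z/(2k+1)$. It vanishes on $x$ and $y$, but takes the value $1$ on $[x,y]$. Hence $2k+1=\pm1$. Replacing $w(x,y)$ by $w(y,x)$ if necessary, we may assume $k=0$.

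**Higher degrees.** Now $w(x,y)=xy\,c(x,y)$ with $c\in D_3$. Suppose $c\ne1$. Then $c\in D_n\setminus D_{n+1}$ for some $n\ge3$. Its class $\xi(x,y)\ne0$ in $L_n$ is a homogeneous rational Lie polynomial in $x,y$. Associativity of $\circ$, read modulo $D_{n+1}$, gives
$$\xi(x,y)+\xi(x+y,z)=\xi(y,z)+\xi(x,y+z).\tag{7}$$

Let $\xi_j$ be the component of $\xi(x,y)$ of degree $j$ in $y$, and put $\eta(x;y)=\xi_1$. Let $\beta(x;y,z)$ be the component of $\eta(x+y;z)$ that is linear in $y$. Since $n\ge3$, the part of (7) of multidegree $(n-2,1,1)$ identifies $\beta$ with the corresponding component of $\xi(x,y+z)$. So $\beta$ is symmetric in $y$ and $z$.

A homogeneous Lie polynomial of degree $n\ge2$ in one variable is zero. Thus $\eta(x+z;x+z)=0$. Taking the part linear in $z$, and using the symmetry of $\beta$ and Euler's formula, we get
$$0=\beta(x;z,x)+\eta(x;z)=\beta(x;x,z)+\eta(x;z)=n\,\eta(x;z).$$
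Hence $\eta=0$.

The part of (7) linear in $z$ now says that the part of $\xi(x,y+z)$ linear in $z$ vanishes. Putting $z=y$ in that part gives $\sum_j j\,\xi_j=0$. So $\xi_j=0$ for all $j\ge1$. Also $\xi_0=0$, as it involves only $x$. Thus $\xi=0$, a contradiction. Therefore $c=1$. ∎

## 8. Proof of Theorem C

The operations $c\circ_k d=cd[c,d]^k$ on groups of class two are classical; see [HS]. Here $e=0$, and the commutator of two distinct letters has order $m$.

By bilinearity of the commutator, $(F,\circ_k)$ is a group with the same powers as $F$ and with commutator $[c,d]^{2k+1}$. In particular, it lies in the given variety.

The word of any $\Phi\in\operatorname{WAut}F$ has both exponent sums equal to $1$. So it defines the operation $\circ_k$ for a unique $k\in\mathbb Z/m$, and $\Phi[a,b]=[\Phi a,\Phi b]^{2k+1}$. If $\Psi$ has parameter $l$, then $\Psi\Phi$ has parameter $l+k(2l+1)$. Hence $\Phi\mapsto2k+1$ is a homomorphism
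$$\operatorname{WAut}F\to(\mathbb Z/2m)^\times .$$
Its kernel is $\operatorname{Aut}F$, and it sends inversion to $-1$.

To see that it is onto, let $2k+1$ be prime to $m$. Let $\Phi:F\to(F,\circ_k)$ be the homomorphism fixing $X$. It induces the identity on $F/[F,F]$ and the $(2k+1)$-th power map on $[F,F]$, so it is bijective. The original product is a $\circ_k$-word, since $cd=(c\circ_kd)\circ_k[c,d]^{-k}$ and $[c,d]$ is a fixed power of the $\circ_k$-commutator. So $\Phi$ is a weak automorphism with parameter $k$.

By Theorem B,
$$\operatorname{Out}(\operatorname{Aut}F)\cong\operatorname{WAut}F/(\operatorname{Aut}F\cdot\operatorname{Pow}F)\cong(\mathbb Z/2m)^\times/\{\pm1\}.$$
For $m\ge2$, this group is trivial exactly when $m=2$ or $m=3$. Finally, $\operatorname{Aut}F$ is centreless by Corollary 6.1. ∎
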